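\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{A short proof of the stochastic stability of the classical Lorenz flow under impulsive type forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gianfelice and Vaienti \cite{GV} studied the random perturbation of the classical Lorenz flow in which the vector field is drawn anew at every crossing of a Poincar\'e section. We give a short proof of their stochastic stability theorem. It works directly with the two-dimensional return maps and rests on one distortion estimate, which comes from Gronwall's inequality and the chain rule. No quotient map, spectral theory or renewal theory is needed, and the law of the noise is arbitrary.
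\end{abstract}

\tableofcontents

\begin{description}
\item[AMS subject classification:] {\small 34F05, 37H30, 37D45.}
\item[Keywords and phrases:] {\small Lorenz'63 model, stochastic stability, piecewise deterministic Markov processes, physical measures, unstable curves.}
\end{description}

\part{Introduction, notations and results}

\section{The classical Lorenz flow}

Lorenz's model of convection \cite{Lo} is the flow $(\Phi_0^t)$ of the vector field $\phi_0$ given by
\[
\dot x_1=10(x_2-x_1),\qquad \dot x_2=28x_1-x_2-x_1x_3,\qquad \dot x_3=x_1x_2-\tfrac83x_3 .
\]
The origin $c_0$ is an equilibrium. Its eigenvalues are $-8/3$ and $(-11\pm\sqrt{1201})/2$, that is $11.82\ldots$ and $-22.82\ldots$ We use the following published facts, which concern the unperturbed flow only.

\begin{description}
\item[L1] (\cite{Tu}, \cite{MPP}; see \cite[Section 2]{AM}.) The Lorenz attractor $\Lambda\ni c_0$ is a compact, asymptotically stable invariant set. Over $\Lambda$ there is a continuous invariant splitting $\mathbb{R}^3=E^s\oplus E^{cu}$, with $\dim E^s=1$ and $\phi_0\in E^{cu}$, such that
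\[
\|D\Phi_0^t|E^s\|,\qquad \|D\Phi_0^t|E^s\|\,\|(D\Phi_0^t|E^{cu})^{-1}\|,\qquad |\det(D\Phi_0^t|E^{cu})|^{-1}
\]
tend to zero uniformly as $t\to\infty$.

\item[L2] (\cite{Tu}, \cite[Theorem B]{APPV}.) There is a probability measure $\mu_0$ on $\Lambda$, the \emph{physical measure}, such that for Lebesgue almost every point attracted by $\Lambda$ the time average of every continuous $f$ equals $\mu_0(f)$.
\end{description}

\subsection{Stability of the physical measure}

\subsubsection{Deterministic perturbations}

Statistical stability of Lorenz flows is obtained in \cite{GMPV}, \cite{AS} and \cite{BR} by passing to a map of the interval. Alves and Bahsoun \cite{AB} treat a deterministic impulse at a cross-section, where such a map is not available. Using the theory of Pesin \cite{Pe} and Sataev \cite{Sa}, they find finitely many physical measures, all close to $\mu_0$.

\subsubsection{Random perturbations}

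Noise of diffusive type is studied in \cite{Ki}, \cite{Me} and \cite{MM}. The impulsive noise described below was introduced in \cite{GV}. The argument given there, and reviewed in \cite{Gi}, is the only earlier one we know for this model. It straightens the stable foliation of each perturbed field and applies spectral perturbation theory \cite{KL} to the resulting interval maps, under eight further assumptions A1--A8. The conclusion is then lifted to the section, to a random suspension and to the flow.

\section{Random forcing of impulsive type}

The model is meant to describe a weak forcing that changes slowly in time, such as the human influence on climate. Let $U$ be a bounded open neighborhood of $\Lambda$ whose closure is attracted by $\Lambda$. We are given vector fields $\phi_\eta$, with flows $(\Phi_\eta^t)$, and a surface $\cM\subset U$, as follows.

\begin{description}
\item[H1] The fields $\phi_\eta$ depend measurably on $\eta$. On a neighborhood of $\overline U$ they are bounded in $C^2$ and converge to $\phi_0$ in $C^1$ as $\eta\to0$. Moreover $\Phi^t_\eta(U)\subset U$ for $t\ge0$.

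\item[H2] $\cM$ is a Poincar\'e section: it is a compact $C^2$ surface transversal to $\phi_0$, every orbit in $\Lambda\setminus\{c_0\}$ meets it, and $\partial\cM\cap\Lambda=\emptyset$. The unperturbed stable leaves can be straightened: there is a $C^1$ embedding of $\cM$ in the plane which makes $e^s:=T\cM\cap(E^s\oplus\mathbb{R}\phi_0)$ vertical on $\Lambda\cap\cM$.
\end{description}

Let $\lambda_\eps$ be any probability measure on $[-\eps,\eps]$, and let $\PP$ be the law on $\Omega:=[-\eps,\eps]^{\mathbb{Z}^+}$ of an i.i.d.\ sequence $\omega=(\eta_0,\eta_1,\dots)$ with marginal $\lambda_\eps$. The trajectory $\mathfrak u_t=\mathfrak u_t(y,\omega)$ starts at $y\in U$ and follows $\phi_{\eta_0}$ until the first positive time at which it meets $\cM$. It then follows $\phi_{\eta_1}$ until the next crossing, and so on.

Let $\tau_\eta$ and $R_\eta$ be the return time and the return map of $\Phi_\eta$ on $\cM$. The crossing points form a Markov chain, whose laws evolve by $\nu\mapsto\nu P_R:=\int\lambda_\eps(d\eta)\,(R_\eta)_\#\nu$. A stationary law $\nu$ with finite mean return time defines a probability measure on $U$ by
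\begin{equation}
\mu_\nu(f):=\frac{\int\lambda_\eps(d\eta)\int\nu(dx)\int_0^{\tau_\eta(x)}f(\Phi^t_\eta x)\,dt}{\int\lambda_\eps(d\eta)\int\nu(dx)\,\tau_\eta(x)}\ . \label{mu}
\end{equation}

\begin{theorem}
\label{main}Assume H1 and H2. For every sufficiently small $\eps$ the chain has a stationary law $\nu_\eps$ with finite mean return time, and $\mu_\eps:=\mu_{\nu_\eps}$ has the following properties.
\begin{enumerate}
\item[(i)] For every bounded measurable $f$ on $U$ and $\nu_\eps\otimes\PP$-almost every $(y,\omega)$,
\begin{equation}
\lim_{t\to\infty}\frac1t\int_0^tf(\mathfrak u_s)\,ds=\mu_\eps(f)\ . \label{lln}
\end{equation}
\item[(ii)] For Lebesgue almost every $y\in U$ and $\PP$-almost every $\omega$, (\ref{lln}) holds for all bounded continuous $f$.
\item[(iii)] $\mu_\eps$ converges weakly to $\mu_0$ as $\eps\downarrow0$.
\end{enumerate}
\end{theorem}

This is Theorem 1 of \cite{GV}, with the initial conditions made explicit. The limit in (iii) is announced there as a weak limit, but is displayed for all bounded measurable $f$. The appendix shows that this literal reading is false, whatever one assumes about the return maps. It also extends (i) to arbitrary initial points for smoothing noise.

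H1 and H2 describe the setting of \cite[Sections 2.1 and 5]{GV}. We express uniformity in $\eta$ by a $C^2$ bound, where \cite{GV} asks for uniform H\"older and Lasota--Yorke constants of the interval maps. The bound holds for the families $\phi_0+\eta X$, with $X$ a fixed smooth field, considered there. We do not assume A1--A8. Transversality, which is required in \cite{GV} too, excludes surfaces through $c_0$, such as the second example in the appendix of that paper.

\section{Structure of the paper}

The $R_\eta$ need not share a stable foliation, and coordinate changes depending on $\eta$ do not conjugate their compositions. We therefore stay on $\cM$ throughout. The first step below closes Part I, and the others make up Part II.

\begin{itemize}
\item[\textbf{Step 1}] The eigenvalues at $c_0$ give $\|D^2R_\eta\|/\|DR_\eta\|^2\le Ce^{6\tau_\eta}$, whereas $\{\tau_\eta>t\}$ has length $O(e^{-11t})$ on unstable curves.

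\item[\textbf{Step 2}] Since $6<11$, the images of a segment under any sequence of return maps end up in one compact convex set $\cG$ of mixtures of length measures on unstable curves.

\item[\textbf{Step 3}] Distortion along stable curves is also controlled, so time averages which hold Lebesgue almost everywhere hold for the stationary laws in $\cG$. This identifies the zero-noise limit.

\item[\textbf{Step 4}] Two different time averages would produce two stationary laws in $\cG$ at a definite distance from each other. For small $\eps$ this contradicts Step 3.
\end{itemize}

The underlying ideas are classical. Bounding the variation of densities along the images of a curve is Young's adaptation \cite{Yo} of the method of Lasota and Yorke \cite{LY}. The set $\cG$ is a version of the $u$-Gibbs measures of \cite{PS} and of the standard families of \cite{CD}. Step 3 is the absolute continuity argument of Anosov and Sinai \cite{AnS}, and zero-noise limits are identified in a similar way in \cite{Ki} and \cite{AAV}. Step 4 is a Hopf argument, in the spirit of \cite{BDP}. What keeps the proof short is that the crude bounds of Step 1 suffice, so that we never linearize at $c_0$ or cut curves near the singular set.

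\section{Notations}

Let $\theta$ be the shift on $\Omega$. Wherever they are defined, we set
\begin{gather*}
R^n_\omega:=R_{\eta_{n-1}}\circ\dots\circ R_{\eta_0},\qquad \bR(x,\omega):=(R_{\eta_0}x,\theta\omega),\\
\bt_k(x,\omega):=\tau_{\eta_k}(R^k_\omega x),\qquad J_n(x,\omega):=\|DR^n_\omega(x)\| .
\end{gather*}
If $\nu$ is stationary, then $\bR$ preserves $\nu\otimes\PP$. A \emph{flight} is a piece of trajectory from one crossing to the next. $\Leb$ denotes area on $\cM$.

The positive constants $C,c$ may change from line to line. They do not depend on $\eps,\lambda_\eps,\omega,n$ or the point, and $a\asymp b$ means $cb\le a\le Cb$. The number $\eps\geq0$ is always taken sufficiently small.

\section{The perturbed Poincar\'e maps}

\subsection{Coordinates and trapping region}

On $\Lambda\cap\cM$ the line $e^u:=T\cM\cap E^{cu}$ differs from $e^s$, so it has bounded slope in the coordinates of H2. Shrink the vertical coordinate and approximate the embedding in $C^1$ by a $C^2$ one. This gives $C^2$ coordinates $(u,v)$ on $\cM$ in which $e^u$ and $e^s$ lie in the interiors of the cones
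\[
C^u:=\{|dv|\le|du|/2\}\qquad\text{and}\qquad C^s:=\{|du|\le|dv|/2\}.
\]

Let $V$ be a small open sublevel set of a smooth Lyapunov function for $\Lambda$ \cite{Wi}. Thus $\overline V\subset U\setminus\partial\cM$, and $\phi_0$ points strictly inwards on $\partial V$. The size of $V$ is fixed in the proof of Lemma \ref{hyp}. For small $\eps$, every trajectory from $U$ enters $V$, by Gronwall's inequality, and no trajectory leaves $V$.

We regard $M:=\cM\cap V$ as an open subset of the plane. By transversality, $\tau_\eta:M\to[\tau_*,\infty]$ is continuous, where $\tau_*>0$ does not depend on $V$ or $\eta$. On $\{\tau_\eta<\infty\}$ the map $R_\eta$ is a local $C^2$ diffeomorphism, with values in a compact set $M_0\subset M$ independent of $\eta$. Continuity of $\tau_\eta$ has the following consequence:
\begin{equation}
\begin{minipage}{0.8\textwidth}
if points of the domain of $R^n_\omega$ converge to a point of $M$ outside this domain, then $\bt_k\to\infty$ along them for some $k<n$.
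\end{minipage}\label{edge}
\end{equation}

\subsection{Hyperbolicity of the compositions}

\begin{lemma}
\label{hyp}There are $N\geq1$, $T>0$ and $\rho\in(0,1)$ such that, on $M$:
\begin{enumerate}
\item[(a)] $|DR^n_\omega\xi|\asymp J_n|\xi|$ for $\xi\in C^u$, and $DR^n_\omega C^u\subset C^u$ if $n\ge N$;
\item[(b)] $J_n\ge c\rho^{-n}$, and $J_n\asymp J_k\cdot J_{n-k}\circ\bR^k$ for $k\le n$;
\item[(c)] if $n\ge N$ and $DR^n_\omega\xi$ is vertical, then $\xi\in C^s$ and $|DR^k_\omega\xi|+|d\bt_k(\xi)|\le C\rho^k|\xi|$ for $k<n$;
\item[(d)] $|D\Phi^t_\eta\xi|\ge c\,2^{t/T}|\xi|$ for $\xi\in C^u$ and $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the usual persistence of cone fields. Let $s_k:=\bt_0+\dots+\bt_{k-1}$. Along a trajectory, define $L^{s,t}$ by solving the variational equation during the flights and applying, at each crossing time $s_k\in(s,t]$, the linear map which fixes $T\cM$ and sends $\phi_{\eta_{k-1}}$ to $\phi_{\eta_k}$. For $\xi\in T\cM$ and $\beta\in\mathbb{R}$,
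\begin{equation}
L^{s_k,s_{k+1}}(\xi+\beta\phi_{\eta_k})=DR_{\eta_k}\xi+\big(\beta-d\tau_{\eta_k}(\xi)\big)\phi_{\eta_{k+1}}\ . \label{coc}
\end{equation}
A bounded time interval contains boundedly many crossings. Hence, for bounded $t-s$, the point $\mathfrak u_t$ and the map $L^{s,t}$ are uniformly close to $\Phi_0^{t-s}(\mathfrak u_s)$ and $D\Phi_0^{t-s}(\mathfrak u_s)$ when $\eps$ is small.

Extend $E^s$ and $E^{cu}$ continuously near $\Lambda$. Both
\[
\mathbb{R}^3=E^s\oplus E^{cu}\qquad\text{and}\qquad\wedge^2\mathbb{R}^3=\wedge^2E^{cu}\oplus(E^s\wedge E^{cu})
\]
are sums of a line and a plane. Let $\cK^s_a$ and $\cK^u_a$ be the respective cones on which the plane component is at most $a$ times the line component in norm.

On $\Lambda\cap\cM$, the bivector $\xi\wedge\phi_0$ lies in the line only if $\xi\in e^u$, and in the plane only if $\xi\in e^s$. Also, $\partial_v\notin E^{cu}$, and $E^s$ projects along $\phi_0$ onto $e^s$. By compactness we can fix $a\ge2$ such that, on $\cM$ near $\Lambda$ and for small $\eta$,
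\begin{equation}
\begin{gathered}
\xi\wedge\phi_\eta\in\cK^u_{1/a}\ \Longrightarrow\ \xi\in C^u\ \Longrightarrow\ \xi\wedge\phi_\eta\in\cK^u_{a/2}\ ,\\
\partial_v\in\cK^s_a\ ,\qquad \xi+\beta\phi_\eta\in\cK^s_{1/a}\ \Longrightarrow\ \xi\in C^s\text{ and }|\beta|\le a|\xi|\ .
\end{gathered}\label{cones}
\end{equation}

By L1 there is $T$ such that, on $\Lambda$ and for $t\in[T,2T]$, the maps $D\Phi_0^{-t}$ and $\wedge^2D\Phi_0^t$ send their cones $\cK_{2a}$ into $\cK_{1/(2a)}$ and expand them by at least $3$. Take $V$, and then $\eps$, small, and cut long time intervals into pieces of length in $[T,2T]$. For $t-s\ge T$ we obtain
\begin{equation}
(L^{s,t})^{-1}\cK^s_a\subset\cK^s_{1/a}\ ,\qquad \wedge^2L^{s,t}\,\cK^u_a\subset\cK^u_{1/a}\ , \label{inv}
\end{equation}
with expansion at least $2^{\lfloor(t-s)/T\rfloor}$ in both cases. For $t-s\le T$, $L^{s,t}$ and its inverse are bounded. Put $\rho:=2^{-\tau_*/T}$ and $N:=\lceil T/\tau_*\rceil$.

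The map $A:=\wedge^2L^{s,t}$ satisfies $|Ab|\asymp\|A\|$ for unit $b\in\cK^u_{a/2}$. To see this, let $t-s\geq T$ and $|b'|\le c$. The segment $b+[-1,1]b'$ lies in $\cK^u_a\setminus\{0\}$, so the line component of its image never vanishes. That component is affine, hence at most twice as large at $b+b'$ as at $b$. By (\ref{inv}), $|A(b+b')|\le C|Ab|$, and so $|Ab'|\le C|Ab|$.

Together with (\ref{inv}), this gives $\|\wedge^2L^{0,t}\|\asymp\|\wedge^2L^{0,s}\|\,\|\wedge^2L^{s,t}\|$. By (\ref{coc}),
\[
\wedge^2L^{0,s_n}(\xi\wedge\phi_{\eta_0})=DR^n_\omega\xi\wedge\phi_{\eta_n}\ .
\]
Hence (\ref{cones}) and transversality yield
\begin{equation}
J_n\asymp\|\wedge^2L^{0,s_n}\| \label{area}
\end{equation}
as well as (a) and (b). For constant $\omega$ we have $L^{0,t}=D\Phi^t_\eta$, and the expansion of $\xi\wedge\phi_\eta$ gives (d).

For (c), let $w_k:=(L^{s_k,s_n})^{-1}DR^n_\omega\xi$. By (\ref{coc}), $w_k=DR^k_\omega\xi+\beta_k\phi_{\eta_k}$ with $\beta_k-\beta_{k+1}=d\bt_k(\xi)$. Since $w_0\in\cK^s_{1/a}$, we have $\xi\in C^s$ and $|w_0|\le C|\xi|$. If $s_n-s_k\ge T$, then $w_k\in\cK^s_a$, so $|w_k|\le C\rho^k|w_0|$. Otherwise $|w_k|\le C|w_n|\le C\rho^n|w_0|$. Finally, $|DR^k_\omega\xi|+|\beta_k|\le C|w_k|$ by transversality.
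\end{proof}

\subsection{The passage near the equilibrium}

A \emph{$u$-curve} is a graph $\gamma\subset M$ of a $\frac12$-Lipschitz function $v(u)$ over a compact interval, possibly reduced to a point. We write $m_\gamma$ for the measure $|du|$ on $\gamma$.

\begin{lemma}
\label{flight}For all small $\eta$:
\begin{enumerate}
\item[(a)] $\|DR_\eta\|\ge ce^{9\tau_\eta}$ and $\|D^2R_\eta\|\le Ce^{24\tau_\eta}$ on $M\cap\{\tau_\eta<\infty\}$;
\item[(b)] $m_\gamma\{\tau_\eta>t\}\le Ce^{-11t}$ for every $u$-curve $\gamma$ and every $t\geq0$;
\item[(c)] the points of $U$ whose forward $\Phi_\eta$-orbit misses $\cM$ have zero volume.
\end{enumerate}
\end{lemma}

\begin{proof}
Use coordinates in which the eigenvectors of $D\phi_0(c_0)$ are orthonormal, the unstable one first. Let $W\subset V$ be an open ball around $c_0$ on which $\|D\phi_\eta-D\phi_0(c_0)\|\le1/100$ for small $\eta$.

There is $T_1$ such that, for small $\eta$, every $\Phi_\eta$-orbit segment in $V\setminus\cM$ lies in $W$, except during its first and last $T_1$ units of time. Otherwise, letting $\eta\to0$ and $T_1\to\infty$, we would obtain a complete $\Phi_0$-orbit in $\overline V$ other than $c_0$. This orbit lies in $\Lambda$, so it crosses the interior of $\cM$ transversally. The approximating segments would then cross $\cM$ too.

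We need an elementary remark. Let $z=(z_1,z')\in\mathbb{R}\times\mathbb{R}^2$ solve $\dot z=(A+E(t))z$, where $\|E\|\le1/50$ and $A$ is diagonal, with first entry $\alpha>1$ and the other entries below $-1$. On the cone $|z'|\le|z_1|$, the quantity $|z_1|$ grows at exponential rate at least $\alpha-1/25$. Where $|z'|\ge|z_1|$, the quantity $|z'|$ decreases. In particular the cone is forward invariant. Inside $W$, the remark applies to $\wedge^2D\Phi^t_\eta$, with $\alpha=9.16\ldots$, and to the difference of two orbits, with $\alpha=11.82\ldots$

(a) The lower bound follows from the remark and (\ref{area}). Gronwall's inequality gives $\|D\Phi^t_\eta\|\le Ce^{12t}$ on every part of a flight of duration $t$. By variation of constants,
\[
\|D^2\Phi^t_\eta\|\le C\int_0^te^{12(t-s)}e^{24s}\,ds\le Ce^{24t}.
\]
Near $x$, the map $R_\eta$ is $\Phi_\eta^t$, with $t=\tau_\eta(x)$ fixed, followed by the local projection onto $\cM$ along the flow. This projection is bounded in $C^2$.

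(b) For distinct $x,x'\in\gamma$ put $z(s):=\Phi^s_\eta x-\Phi^s_\eta x'$. Then $|z(T_1)|\le C_1|x-x'|$ for some constant $C_1$. By Lemma \ref{hyp}(d) and Taylor's formula, we can fix $T_2>T_1$ and $\delta>0$ such that $|z(T_2)|>2C_1|x-x'|$ whenever $|x-x'|\le\delta$.

Suppose also that both return times exceed $t\ge T_1+T_2$. Then $z(T_2)$ lies in the cone, since otherwise $|z'|$ would decrease on $[T_1,T_2]$ and $|z(T_2)|\le\sqrt2\,|z(T_1)|$. Therefore
\[
\operatorname{diam}W\ge|z_1(t-T_1)|\ge ce^{11t}|x-x'| .
\]
As $\gamma$ is a union of boundedly many arcs of diameter at most $\delta$, (b) follows.

(c) Such an orbit eventually stays in $W$. By the remark, the set of points whose forward orbit stays in $W$ meets each line parallel to the first axis at most once. So this set and its preimages under the flow have zero volume.
\end{proof}

\subsection{The distortion estimate}

The chain rule gives
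\[
D^2R^n_\omega(\xi,\zeta)=\sum_{k<n}DR^{n-k-1}_{\theta^{k+1}\omega}\,D^2R_{\eta_k}\big(DR^k_\omega\xi,DR^k_\omega\zeta\big).
\]
By Lemmas \ref{hyp}(b) and \ref{flight}(a), for $k<n$,
\begin{equation}
J_n\ge cJ_k\,e^{9\bt_k}\,J_{n-k-1}\circ\bR^{k+1}\ge cJ_k\,e^{9\bt_k}\rho^{k-n}\ . \label{J}
\end{equation}
Consequently
\begin{equation}
\|D^2R^n_\omega(\xi,\cdot)\|\le CJ_n\sum_{k<n}e^{15\bt_k}\,|DR^k_\omega\xi|\ . \label{dist}
\end{equation}
We shall use this once with $\xi$ unstable and once with $\xi$ stable.

\part{Stochastic stability for impulsive type forcing}

\section{The invariant measures}

\subsection{A compact set of measures on $\cM$}

The $u$-curves contained in $M_0$ form a compact space in the Hausdorff metric, on which $\gamma\mapsto m_\gamma$ is weakly continuous. For a positive measure $\pi$ on this space, we call $\int m_\gamma\,\pi(d\gamma)$ a \emph{mixture}, and the total mass of $\pi$ its \emph{weight}.

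Let $\cG$ be the set of probability measures which are mixtures of weight at most $K$, where $K$ is fixed in the next proposition. This set is convex and weakly compact. By Lemma \ref{flight}(b),
\begin{equation}
\nu\{\tau_\eta>t\}\le CKe^{-11t}\qquad\text{for all }\nu\in\cG\ . \label{tail}
\end{equation}

\begin{proposition}
\label{LY}There is a constant $K$ with the following property. Let $I\subset M$ be a compact horizontal segment, of length $|I|>0$, on which $R^N_\omega$ is defined. Then $\sigma_n:=(R^n_\omega)_\#m_I/|I|$ belongs to $\cG$ for all $n\ge n_0$, where $n_0$ depends only on $I$ and $\eta_0,\dots,\eta_{N-1}$.
\end{proposition}

\begin{proof}
Let $n\ge N$ and $u_n:=u\circ R^n_\omega$. Primes denote derivatives along $I$, so $|u_n'|\asymp J_n$. Put $g_n:=1/(|I|\,|u_n'|)$ where $R^n_\omega$ is defined, and $g_n:=0$ on the rest of $I$. By (\ref{edge}) and (\ref{J}), $g_n$ is continuous on $I$.

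For $\ell>0$, the closure of each component of $\{g_n>\ell\}$ is mapped by $R^n_\omega$ onto a $u$-curve $\gamma\subset M_0$, and $|u_n'|\,m_I$ is carried to $m_\gamma$. Since $g_n=\int_0^\infty\mathbf 1_{\{g_n>\ell\}}\,d\ell$, the measure $\sigma_n$ is a mixture of weight
\[
Z_n:=\int_0^\infty\#\big\{\text{components of }\{g_n>\ell\}\big\}\,d\ell\ \le\ \max g_n+\int_{\{g_n>0\}}|g_n'|\,dm_I\ .
\]
The inequality holds because every component, except possibly the leftmost, begins at a point where $g_n=\ell$. By (\ref{dist}) and (\ref{J}),
\[
|I|\,|g_n'|=\frac{|u_n''|}{|u_n'|^2}\le C\sum_{k<n}e^{15\bt_k}\frac{J_k}{J_n}\le C\sum_{k<n}\rho^{n-k}e^{6\bt_k}.
\]
The times $\bt_0,\dots,\bt_{N-1}$ are bounded on $I$. Hence
\[
Z_n\le C_I\rho^n+C\sum_{k=N}^{n-1}\rho^{n-k}\sigma_k\big(e^{6\tau_{\eta_k}}\big),
\]
where $C_I$ depends only on $I$ and $\eta_0,\dots,\eta_{N-1}$. On the other hand, Lemma \ref{flight}(b) gives
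\[
\sigma_k\big(e^{6\tau_{\eta_k}}\big)\le e^{6t}+Ce^{-5t}Z_k\qquad\text{for every }t\ge0 .
\]
Fixing $t$ large, we get constants $K_1$ and $\kappa$, with $\kappa\sum_{j\ge1}\rho^{j/2}\le\frac12$, such that
\[
Z_n\le C_I\rho^n+K_1+\kappa\sum_{k=N}^{n-1}\rho^{n-k}Z_k\ .
\]
By induction $Z_n\le2K_1+2C_I\rho^{n/2}$. In particular $\sigma_n\{\tau_{\eta_n}=\infty\}=0$, so no mass is lost. Take $K:=2K_1+1$.
\end{proof}

\subsection{Time averages}

Let $\cR$ be the set of $(x,\omega)\in M\times\Omega$ for which all the $\bt_k$ are finite and $\bt_k=o(k)$. This set has full $\Leb\otimes\PP$-measure. Indeed, fix $\omega$. By Lemma \ref{flight}(b), and since the $R_\eta$ are local diffeomorphisms, $R^N_\omega$ is defined on an open set of full area. On each compact horizontal segment in that set, Proposition \ref{LY}, (\ref{tail}) and the Borel--Cantelli lemma give $\bt_k\le\log k$ for large $k$, almost everywhere.

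Write $x\sim_\omega y$ if both orbits are defined forever and
\[
|R^k_\omega x-R^k_\omega y|+|\bt_k(x,\omega)-\bt_k(y,\omega)|=O(\rho^k).
\]
A Borel set $B\subset\cR$ is \emph{saturated} if each section $B_\omega\subset M$ is a union of classes of $\sim_\omega$. It is \emph{invariant} if $\bR^{-1}B=B$. The set $\cR$ has both properties.

For bounded measurable $f$ put $\hat f(x,\omega):=\int_0^{\bt_0}f(\mathfrak u_s)\,ds$. On $\cR$ the last, incomplete flight is negligible, so
\begin{equation}
f^+:=\limsup_{t\to\infty}\frac1t\int_0^tf(\mathfrak u_s)\,ds=\limsup_{n\to\infty}\frac{\sum_{k<n}\hat f\circ\bR^k}{\sum_{k<n}\bt_k}\ . \label{ratio}
\end{equation}
Let $(x,\omega)\in\cR$ and $y\sim_\omega x$. By Gronwall's inequality, the $k$-th flights of $x$ and $y$ stay within distance $O(\rho^ke^{C\bt_k})=o(1)$, and their durations differ by $o(1)$. Thus, \emph{for continuous $f$, the subsets of $\cR$ defined by the value of $f^+$ are invariant and saturated.}

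\begin{lemma}
\label{birk}Let $\nu$ be a stationary law on $M$ with finite mean return time. Then $\nu\otimes\PP(\cR)=1$. If $f^+$ is $\nu\otimes\PP$-a.e.\ constant for each bounded continuous $f$, then the time average of each bounded measurable $f$ converges $\nu\otimes\PP$-a.e.\ to $\mu_\nu(f)$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the $\sigma$-algebra of $\bR$-invariant sets. By Birkhoff's theorem, almost everywhere $\bt_k=o(k)$ and the ratio in (\ref{ratio}) converges to $\mathbb E[\hat f|\mathcal I]/\mathbb E[\bt_0|\mathcal I]$. For continuous $f$ this limit is constant, and taking expectations identifies the constant:
\[
\mathbb E[\hat f|\mathcal I]=\mu_\nu(f)\,\mathbb E[\bt_0|\mathcal I] .
\]
This identity is linear in $f$ and passes to bounded pointwise limits. So it holds for every bounded Borel $f$.
\end{proof}

\subsection{The stable holonomy}

Fix $r\in(0,1/(24K)]$ so small that all closed coordinate squares of half-side $3r$ centered in $M_0$ lie in $M$. For $z\in M_0$, let $Q(z)$ be the open square of half-side $r$ centered at $z$. A $u$-curve \emph{crosses} $Q(z)$ if it is defined over $[u(z)-3r,u(z)+3r]$ and its height at $u(z)$ is within $r$ of $v(z)$. Set
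\[
\Delta_\omega(x):=\sum_{k\ge0}\rho^ke^{15\bt_k(x,\omega)},
\]
which is finite on $\cR$.

\begin{lemma}
\label{hol}Let $B$ be saturated, and let $\gamma,\gamma'$ be $u$-curves such that $\gamma'$ crosses $Q(z)$. For every $\omega$ and every $\ell>0$,
\[
m_{\gamma'}(B_\omega)\ge ce^{-C\ell}\,m_\gamma\big(B_\omega\cap Q(z)\cap\{\Delta_\omega\le\ell\}\big).
\]
\end{lemma}

\begin{proof}
Take $z$ as the origin, and let $G$ be a compact subset of $\gamma\cap B_\omega\cap Q(z)\cap\{\Delta_\omega\le\ell\}$. For $n\ge N$, the level curves of the submersion $u_n=u\circ R^n_\omega$ are tangent to $C^s$, by Lemma \ref{hyp}(c).

Follow the level curve through $x\in G$. As long as $|v|\le3r$, it remains in $|u|<3r$. Moreover $R^k_\omega$ and $\bt_k$ vary along it by at most $C\rho^k$, for $k<n$. By (\ref{edge}) it cannot leave the domain of $u_n$, so it is a $\frac12$-Lipschitz graph over all of $|v|\le3r$. It therefore meets $\gamma'$ at exactly one point $h_n(x)$.

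The map $h_n$ is continuous. It is injective, since distinct level arcs are disjoint and each meets $\gamma$ at most once. Integrating (\ref{dist}) along the arc, and using Lemma \ref{hyp}(c), we find
\[
|\log J_n(h_n(x),\omega)-\log J_n(x,\omega)|\le C\ell .
\]
Along any $u$-curve, $u_n$ is locally monotone and locally Lipschitz, with derivative of modulus $\asymp J_n$, by Lemma \ref{hyp}(a). Since $u_n\circ h_n=u_n$, a change of variables gives $m_{\gamma'}(h_nG)\ge ce^{-C\ell}m_\gamma(G)$.

The same lower bound holds for the set of points $y$ which lie in infinitely many $h_nG$. For such a point write $y=h_n(x_n)$, and pass to a subsequence with $x_n\to x\in G$. Each $R^k_\omega$ and each $\bt_k$ is continuous at $x$, so the bounds $C\rho^k$ pass to the limit. Hence $y\sim_\omega x$ and $y\in B_\omega$. Now take the supremum over $G$.
\end{proof}

\begin{corollary}
\label{null}If $B$ is saturated and $\Leb\otimes\PP(B)=0$, then $\nu\otimes\PP(B)=0$ for all $\nu\in\cG$.
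\end{corollary}

\begin{proof}
Suppose $\Leb(B_\omega)=0$. By Fubini's theorem each $Q(z)$ is crossed by a horizontal segment $\gamma'$ with $m_{\gamma'}(B_\omega)=0$. By Lemma \ref{hol}, $m_\gamma(B_\omega)=0$ for every $u$-curve $\gamma\subset M_0$.
\end{proof}

\section{Stochastic stability}

Let $\cS_\eps$ be the set of stationary laws which belong to $\cG$. By (\ref{tail}), they have finite mean return time.

\subsection{The zero-noise limit}

\begin{proposition}
\label{zero}Let $\eps_j\to0$ and $\nu_j\in\cS_{\eps_j}$, for arbitrary laws $\lambda_{\eps_j}$. Then $\mu_{\nu_j}\to\mu_0$ weakly, and $\nu_j$ has a weak limit which does not depend on these choices.
\end{proposition}

\begin{proof}
First take $\eps=0$ and $\nu\in\cS_0$. For continuous $f$, L2 and transversality give $f^+=\mu_0(f)$ at $\Leb$-almost every point of $M$. By Corollary \ref{null} this holds $\nu$-a.e., so $\mu_\nu=\mu_0$ by Lemma \ref{birk}. On the flow box $\{\Phi_0^tx:x\in M,\ 0<t<\tau_*\}$ the measure $\mu_\nu$ is proportional to $\nu\otimes dt$. Hence $\cS_0$ has at most one element.

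Now let $\nu\in\cG$ be the limit of a subsequence of $(\nu_j)$. Along it, $\nu_j\otimes\lambda_{\eps_j}\to\nu\otimes\delta_0$. For bounded continuous $f$, the maps sending $(x,\eta)$ to
\[
R_\eta(x),\qquad \tau_\eta(x),\qquad \int_0^{\tau_\eta(x)}f(\Phi^t_\eta x)\,dt
\]
are continuous at every $(x,0)$ with $\tau_0(x)<\infty$, hence $\nu\otimes\delta_0$-almost everywhere. The last two are uniformly integrable by (\ref{tail}). We may therefore pass to the limit in $\nu_jP_R=\nu_j$ and in (\ref{mu}). This gives $\nu\in\cS_0$ and $\mu_{\nu_j}(f)\to\mu_\nu(f)=\mu_0(f)$. Compactness of $\cG$ finishes the proof.
\end{proof}

\subsection{A zero--one law}

For an invariant saturated set $A$, let $E_A$ be the closed set of those $z\in M_0$ for which $A$ has full $\Leb\otimes\PP$-measure in $Q(z)\times\Omega$.

\begin{lemma}
\label{big}If $\Leb\otimes\PP(A)>0$, there is $\nu\in\cS_\eps$ with $\nu(E_A)\ge3/4$. In particular, taking $A=\cR$, the set $\cS_\eps$ is not empty.
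\end{lemma}

\begin{proof}
Put $B:=\cR\setminus A$ and fix $j\ge1$. Choose a horizontal segment $I_0$ with $m_{I_0}\otimes\PP(A)>0$. Condition $A$ on the $k$-th dyadic partition of $I_0$ and on $\eta_0,\dots,\eta_{k-1}$. By martingale convergence, there are $k\ge N$, a dyadic segment $I$ and a word $\eta_0,\dots,\eta_{k-1}$ for which the conditional probability of $A$ exceeds $1-1/j$. Since the domain of $R^N_\omega$ is open, we may also require that it contain $I$.

Start from normalized length on $I$, apply this word, and continue with random noise. For $n\ge k$ the law of $\bR^n(x,\omega)$ has the form $\bar\sigma_n\otimes\PP$, with $\bar\sigma_{n+1}=\bar\sigma_nP_R$. By invariance it gives $B$ measure at most $1/j$. For large $n$, Proposition \ref{LY} shows that $\bar\sigma_n$ is an average of elements of $\cG$, so $\bar\sigma_n\in\cG$. The mean of $j$ consecutive such measures is some $\nu_j=\int m_\gamma\,\pi_j(d\gamma)\in\cG$, of weight at most $K$, with
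\begin{equation}
\|\nu_jP_R-\nu_j\|\le2/j\ ,\qquad \int m_\gamma\otimes\PP(B)\,\pi_j(d\gamma)\le1/j\ . \label{nuj}
\end{equation}
Along a subsequence $\pi_j\to\pi$, and so $\nu_j\to\nu:=\int m_\gamma\,\pi(d\gamma)$. Each $R_\eta$ is continuous $\nu$-a.e., hence $\nu\in\cS_\eps$.

Let $\gamma$ be in the support of $\pi$, and let $z\in\gamma$ be at horizontal distance more than $3r$ from both ends of $\gamma$. All $u$-curves $\gamma'$ near $\gamma$ cross $Q(z)$. By (\ref{nuj}), the infimum of $m_{\gamma'}\otimes\PP(B)$ over these curves is zero. Integrate Lemma \ref{hol} over $\omega$, take this infimum, and then let $\ell\to\infty$. It follows that $m_{I'}\otimes\PP(B)=0$ for every horizontal segment $I'\subset Q(z)$, so $z\in E_A$. Therefore $\nu(E_A)\ge1-6rK\ge3/4$.
\end{proof}

\begin{proposition}
\label{01}For small $\eps$, every invariant saturated set has zero or full $\Leb\otimes\PP$-measure.
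\end{proposition}

\begin{proof}
The functions $\varphi:M_0\to[0,1]$ with Lipschitz constant at most $1/r$ form a compact family. By Proposition \ref{zero}, for small $\eps$ we have $|\nu(\varphi)-\nu'(\varphi)|<1/2$ for all such $\varphi$ and all $\nu,\nu'\in\cS_\eps$.

Suppose that $A$ and $B:=\cR\setminus A$ both have positive measure. Lemma \ref{big} gives $\nu,\nu'\in\cS_\eps$ with $\nu(E_A)\ge3/4$ and $\nu'(E_B)\ge3/4$. A square $Q(z)$ with $z\in E_A$ cannot overlap one with $z\in E_B$, so $\operatorname{dist}(E_A,E_B)\ge r$. Thus $\varphi:=\min\{1,\operatorname{dist}(\cdot,E_A)/r\}$ satisfies $\nu(\varphi)\le1/4$ and $\nu'(\varphi)\ge3/4$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{big} we can choose $\nu_\eps\in\cS_\eps$. Proposition \ref{zero} gives (iii).

For bounded continuous $f$, Proposition \ref{01} shows that $f^+$ is constant $\Leb\otimes\PP$-a.e. By Corollary \ref{null} it equals the same constant $\nu_\eps\otimes\PP$-a.e. Lemma \ref{birk} now gives (i), and shows that the constant is $\mu_\eps(f)$. Applying this to $\pm f$, with $f$ in a countable dense subset of $C(\overline U)$, we obtain the conclusion of (ii) for $\Leb\otimes\PP$-almost every point of $M\times\Omega$.

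It remains to pass from $M$ to $U$. Fix $\omega$ such that, for every $n$, the points of $M$ which are exceptional for $\theta^n\omega$ have zero area. Almost every $\omega$ has this property. Every trajectory enters $V$. So the trajectory of an exceptional $y\in U$, after finitely many crossings, either reaches an exceptional point of $M$ or stops crossing $\cM$. By transversality, a subset of $\cM$ has zero area exactly when its forward, or its backward, $\Phi_\eta$-orbits fill a set of zero volume. Going back through the finitely many crossings, and using Lemma \ref{flight}(c), we see that the exceptional $y$ have zero volume. This proves (ii).\ \rule{0.5em}{0.5em}

\part{Appendix}

\section{Measurable observables}

\subsection{Continuity is needed in (ii) and (iii)}

Since $\operatorname{div}\phi_0=-41/3$, the attractor has zero volume. If $\phi_\eta\equiv\phi_0$, then (\ref{lln}) fails for $f=\mathbf 1_\Lambda$ at every $y\notin\Lambda$. So (ii) does not extend to measurable $f$.

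For (iii), start from any family satisfying H1, and from laws $\lambda_{\eps_j}$, $\eps_j\to0$, with no atom at $0$. Let $D$ be an open ball centered in the support of $\mu_0$, such that the concentric ball $3D$ lies in $V\setminus\cM$. Let $\chi$ be smooth, supported in $3D$ and equal to $1$ on $2D$. For $p$ in the unit ball of $\mathbb{R}^3$, push $\phi_\eta$ forward by the diffeomorphism
\[
\psi_\eta(y):=y+\eta\chi(y)p .
\]
The new family satisfies H1, uniformly in $p$, and has the same return maps and return times. So the same $\nu_\eps$ can be used, and $\Phi^t_\eta x$ is replaced in (\ref{mu}) by $\psi_\eta(\Phi^t_\eta x)$.

For fixed $y$ and small $\eta\ne0$, the relation $\psi_\eta(y)\in\Lambda\cap D$ forces $y+\eta p\in\Lambda$, which holds only for a null set of $p$. By Fubini's theorem, for almost every $p$ we get $\mu_{\eps_j}(\Lambda\cap D)=0$ for all large $j$. But $\mu_0(\Lambda\cap D)>0$.

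\subsection{Smoothing noise}

\begin{proposition}
In Theorem \ref{main}, suppose that for some $k$ the measures $\delta_xP_R^k$, $x\in M$, have uniformly bounded densities with respect to $\Leb$. Let $y\in U$ be any point whose trajectory almost surely crosses $\cM$ infinitely often. Then, for every bounded measurable $f$, (\ref{lln}) holds almost surely from $y$.
\end{proposition}

\begin{proof}
By the Markov property we may assume $y\in M$. Let $\varphi(x)$ be the probability that (\ref{lln}) holds from $x$, so that $\varphi(y)=\delta_yP_R^n(\varphi)$ for all $n$. The densities of the Ces\`aro means of $(\delta_yP_R^n)_{n\ge k}$ have a weak-$*$ limit point in $L^\infty$. It defines a stationary law $\nu$ with bounded density, and $\varphi(y)=\nu(\varphi)$. The mean return time of $\nu$ is finite by Lemma \ref{flight}(b). We showed above that continuous observables have time averages given by $\mu_\eps$ at $\Leb\otimes\PP$-almost every point of $M\times\Omega$. Hence Lemma \ref{birk} gives $\mu_\nu=\mu_\eps$ and $\nu(\varphi)=1$.
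\end{proof}

\end{document}
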